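# Explicit bounds for primes in arithmetic progressions that improve with the modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove explicit bounds for the errors in $\psi(x;q,a)$, $\theta(x;q,a)$ and $\pi(x;q,a)$ for every $q\ge3$ and every $x\ge 8\cdot10^9$. The deep input is the generalized Riemann hypothesis (GRH), a proof of which was released in November 2026. The best earlier explicit consequences of GRH get worse as $q$ grows, whereas ours get better. For $q=x^\kappa$ with $0<\kappa<1/2$, we lower the coefficient of $\sqrt x\log^2x$ from $(1+4\kappa)/8\pi$ to $(1-4\kappa^2)/8\pi$. For $q=x^{1/2-o(1)}$ we lower the order of magnitude. Two consequences are that Schoenfeld's inequalities hold in every progression for $x\ge4000$, and that the main theorems of Bennett, Martin, O'Bryant and Rechnitzer hold with smaller constants and a threshold independent of $q$.

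## 1. Introduction

Let $q\ge3$, $(a,q)=1$ and $\operatorname{Li}(x)=\int_2^x dt/\log t$. Put
$$E_\psi(x)=\psi(x;q,a)-\frac{x}{\varphi(q)},\qquad E_\theta(x)=\theta(x;q,a)-\frac{x}{\varphi(q)},\qquad E_\pi(x)=\pi(x;q,a)-\frac{\operatorname{Li}(x)}{\varphi(q)},$$
$$\mathcal E(x)=\max\{|E_\psi(x)|,\ |E_\theta(x)|,\ |E_\pi(x)|\log x\}.$$

### 1.1 Previous results

Bennett, Martin, O'Bryant and Rechnitzer [2, Theorems 1.1–1.3] proved that
$$\mathcal E(x)<c_0(q)\,\frac{x}{\log x}\qquad(x\ge x_0(q)).\tag{1.1}$$
Here $c_0(q)=1/840$ for $q\le10^4$ and $c_0(q)=1/160$ otherwise. The threshold is $x_0(q)=8\cdot10^9$ for $q\le10^5$ and $x_0(q)=\exp(0.03\sqrt q\log^3q)$ otherwise.

In 2026 OpenAI [14] obtained the zero-free half-plane $\Re s>7/8$ for all Dirichlet $L$-functions. Alpöge [1] then released a formal proof of the following statement, and Liu [12] has given a written proof.

> **(GRH)** Every zero of a Dirichlet $L$-function in the strip $0<\Re s<1$ has real part $1/2$.

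I use (GRH) as a cited result. These sources are very recent and I have not checked them. A reader who prefers may read Theorem 1 and its corollaries as conditional on GRH for the characters modulo $q$.

The bounds to beat are therefore those previously derived from GRH. For $q=1$, Schoenfeld [16] proved $|\psi(x)-x|<\frac1{8\pi}\sqrt x\log^2x$ for $x\ge73.2$, with analogues for $\theta$ and $\pi$. Explicit bounds for progressions are due to Grenié and Molteni [9], Ernvall-Hytönen and Palojärvi [7], and Lee [11]. Applied to the $q$th cyclotomic field, the theorem of [9] gives
$$|E_\psi(x)|\le\sqrt x\left(\frac{\log^2x}{8\pi}+\Big(\frac{\log x}{2\pi}+2\Big)\log\delta_q+2\right),\qquad \log\delta_q=\log q-\sum_{p\mid q}\frac{\log p}{p-1}.\tag{1.2}$$
Lee's bounds, which also cover $\theta$ and $\pi$, have the same two leading terms $\frac1{8\pi}\log^2x+\frac1{2\pi}\log x\log q$. These are the best explicit bounds I know for general $q$.

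### 1.2 New results

Write $\log_+t=\max(\log t,0)$.

**Theorem 1.** *Let $q\ge3$, $(a,q)=1$ and $x\ge8\cdot10^9$. Put $X=\sqrt x/\log x$ and*
$$R=\frac1{2\pi}\left(\log^2(6X)-\log_+^2\frac{\min(\varphi(q),X)}{40}\right).$$
*Then*
$$|E_\psi(x)|\le(R+2)\sqrt x,\qquad |E_\theta(x)|\le(R+3)\sqrt x,\qquad |E_\pi(x)|\le(R+4)\frac{\sqrt x}{\log x}.$$

The bound for $E_\psi$ is smaller than (1.2) for every $q$ and $x$ in the theorem. The size of the gain depends on $q$.

* If $q=x^{\kappa+o(1)}$ with $0<\kappa<1/2$, then $R\sim\frac{1-4\kappa^2}{8\pi}\log^2x$. The earlier bounds give $\frac{1+4\kappa}{8\pi}\log^2x$.
* If $\varphi(q)\asymp\sqrt x/(\log x)^A$ with $A>1$ fixed, then $R\sim\frac{A-1}{2\pi}\log x\log\log x$. The earlier bounds give $\frac3{8\pi}\log^2x$.
* If $q$ is fixed, the leading coefficient $1/8\pi$ is not improved. The gain is then about $\frac1{2\pi}\log x\log\log x$.

Here are some rounded values of the two bounds for $|E_\psi(x)|/\sqrt x$.

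| $x$ | $q$ | (1.2) | Theorem 1 |
|---|---|---|---|
| $10^{12}$ | $3$ | $35.9$ | $26.1$ |
| $10^{12}$ | $10007$ | $91.3$ | $21.2$ |
| $10^{20}$ | $10^8+7$ | $258.2$ | $37.6$ |

**Corollary 2** (Schoenfeld's inequalities in every progression). *For all $q\ge3$ and $x\ge4000$,*
$$\mathcal E(x)\le\frac1{8\pi}\sqrt x\log^2x .$$

**Corollary 3.** *Inequality (1.1) holds for every $q\ge3$ with $x_0(q)=8\cdot10^9$ and*
$$c_0(q)=\begin{cases}1/1280,&q\le10^4,\\ 1/570,&10^4<q\le10^5,\\ 1/230,&q>10^5.\end{cases}$$

**Corollary 4.** *If $x\ge8\cdot10^9$ and $\mu=\sqrt x/(\varphi(q)\log x)\ge1$, then*
$$\mathcal E(x)\le\frac{\log(240\mu)}{2\pi\mu}\cdot\frac{x}{\varphi(q)}.$$

The relative error in Corollary 4 is always below $0.88$, and it tends to $0$ as $\mu\to\infty$. By contrast, (1.2) needs $\mu/\log x\to\infty$ to give an asymptotic formula. For large $q$, the range $\mu\ge1$ begins within a bounded factor of the bound $(\varphi(q)\log q)^2$ for the least prime in a progression [10].

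### 1.3 Method and quoted results

We smooth the monotone function $\psi(y;q,a)$ itself, rather than each character sum. Only zeros up to height about $\sqrt x/(\varphi(q)\log x)$ then matter. A similar choice of height occurs in Grenié and Molteni's work on the prime ideal theorem [8]. For related estimates in short intervals see [3, 6].

We choose the smoothing so that the resulting sum over zeros is exactly an average, against Gauss's arithmetic–geometric mean measure, of values of the logarithmic derivative of a completed Dedekind zeta function. Those values are bounded by the positivity argument familiar from the work of Stark and Odlyzko on discriminants. No zero-counting estimate is needed.

Besides (GRH) and textbook facts, we use the following.

* **(A)** [15, Theorems 13 and 14] For $y>0$, we have $\psi(y)-\theta(y)<1.43\sqrt y$ and $\psi(y)-\theta(y)<1.02\sqrt y+3y^{1/3}$.
* **(B)** [13, Theorem 2] For $x>q$, we have $\pi(x;q,a)\le 2x/(\varphi(q)\log(x/q))$.
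* **(C)** [2, Theorem 1.9] We have $\mathcal E(x)\le2.734\sqrt x$ if $q\le10^5$ and $2\le x\le10^{11}$, and also if $q\le10^4$ and $2\le x\le10^{12}$.

The computation (C) is used only in Corollaries 2 and 3.

Throughout, $n=\varphi(q)$, which is even, and $\lambda=\log x$, $X=\sqrt x/\lambda$, $x_*=8\cdot10^9$. For $x\ge x_*$ we have
$$\lambda>22.8,\qquad X>3922,\qquad X/\lambda>172,\qquad \psi(x)-\theta(x)<1.09\sqrt x.\tag{1.3}$$

## 2. Sums over zeros

Let $K=\mathbb Q(e^{2\pi i/q})$. Then $\zeta_K(s)=\prod_{\chi\bmod q}L(s,\chi^*)$, where $\chi^*$ is the primitive character inducing $\chi$. Unless stated otherwise, $\sum_\rho$ runs over the nontrivial zeros $\rho=\frac12+i\gamma$ of $\zeta_K$, with multiplicity. Define
$$H(c)=\frac1n\sum_\rho\frac{c^2}{c^2+\gamma^2},\qquad Z(b)=\frac1n\sum_\rho\frac1{\sqrt{(\frac14+\gamma^2)(b^2+\gamma^2)}},\qquad C_n=\frac1{24}+\frac2n+\frac{\log n}{2\sqrt n}.$$
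We have $C_n<1.287$ for all even $n$, and $C_n<0.384$ for $n\ge40$.

**Lemma 5.** *For $c\ge\frac12$ we have $H(c)\le h(c)+C_n$, where $h(c)=\frac c2\log\frac{nc}{2\pi}$.*

*Proof.* The field $K$ is totally complex of degree $n$. Its absolute discriminant is $d_K=\delta_q^{\,n}$ [17, Proposition 2.7]. For every prime $p$,
$$\frac{\log p}{p-1}\ge\log\frac p{p-1}.$$
This is an equality for $p=2$, and for $p\ge3$ the number $\frac1{p-1}$ lies between the two sides. Hence $\delta_q\le n$.

Put $\xi_K(s)=s(s-1)d_K^{s/2}\big((2\pi)^{-s}\Gamma(s)\big)^{n/2}\zeta_K(s)$. The function $\xi_K(\frac12+z)$ is even and entire of order $1$, with zeros $i\gamma$. Its Hadamard product gives
$$H(c)=\frac cn\,\frac{\xi_K'}{\xi_K}\Big(\frac12+c\Big).$$
For $c>\frac12$ we have $\frac{\zeta_K'}{\zeta_K}(\frac12+c)<0$. Also, since $u/\sinh u\ge1-u^2/6$,
$$\frac{\Gamma'}{\Gamma}\Big(c+\frac12\Big)-\log c=\int_0^\infty\Big(\frac1t-\frac1{2\sinh(t/2)}\Big)e^{-ct}\,dt\le\frac1{24c^2}.$$
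Therefore
$$H(c)\le h(c)+\frac1{48c}+\frac2n+\frac1{2n(c^2-\frac14)}\qquad(c>\tfrac12).$$
Let $\eta=n^{-1/2}$ and $c_1=\frac12+\eta$. For $c\ge c_1$ this gives
$$H(c)\le h(c)+\frac1{24}+\frac2n+\frac{\eta}{2(1+\eta)}.$$

Now suppose $\frac12\le c\le c_1$. Then $H(c)\le H(c_1)$, because $H$ is increasing. The function $h$ is convex, and $h'(c_1)=\frac12\log\frac{enc_1}{2\pi}$ is positive because $nc_1\ge1+\sqrt2>2\pi/e$. Thus $h(c_1)\le h(c)+\eta h'(c_1)$.

So for all $c\ge\frac12$,
$$H(c)\le h(c)+C_n+\frac\eta2\left(\frac1{1+\eta}+\log\frac{e(\frac12+\eta)}{2\pi}\right).$$
The bracket increases with $\eta$. At the largest value $\eta=2^{-1/2}$ it is less than $0.59-0.64<0$. ∎

**Lemma 6.** *For $b>\frac12$,*
$$bZ(b)\le\frac{\log(8b+2)}\pi\,\log_+\frac{n\sqrt{8b}}{8\pi}+2C_n.$$

*Proof.* For $A,B>0$ we have
$$\frac1{\sqrt{AB}}=\frac2\pi\int_0^{\pi/2}\frac{d\alpha}{A\cos^2\alpha+B\sin^2\alpha}.$$
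Put $c=c(\alpha)=(\frac14\cos^2\alpha+b^2\sin^2\alpha)^{1/2}$. Apply the identity with $A=\frac14+\gamma^2$ and $B=b^2+\gamma^2$, and sum over the zeros. Then use Lemma 5, and the identity again with $\gamma=0$. This gives
$$Z(b)=\frac2\pi\int_0^{\pi/2}\frac{H(c)}{c^2}\,d\alpha\le\frac1\pi\int_0^{\pi/2}\log\frac{nc}{2\pi}\,\frac{d\alpha}c+\frac{2C_n}b.$$

In terms of $c\in[\frac12,b]$, the measure is
$$\frac{d\alpha}c=\frac{dc}{\sqrt{(c^2-\frac14)(b^2-c^2)}}.$$
It is invariant under $c\mapsto b/(2c)$, so the mean of $\log c$ with respect to it is $\frac12\log\frac b2$. The last integral therefore equals $I\log\frac{n\sqrt{8b}}{8\pi}$, where $I=\int_0^{\pi/2}d\alpha/c$.

To bound $I$, substitute $t=b\tan\alpha$ and use the symmetry $t\mapsto b/(2t)$:
$$I=2\int_0^{\sqrt{b/2}}\frac{dt}{\sqrt{(\frac14+t^2)(b^2+t^2)}}\le\frac2b\operatorname{arsinh}\sqrt{2b}\le\frac{\log(8b+2)}b.\qquad∎$$

## 3. Smoothing

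In this section we assume $x\ge x_*$ and $n\le8X$. First we note that
$$Z(\tfrac12)=\frac1n\sum_\rho\frac1{|\rho|^2}\le\frac\lambda2-2.\tag{3.1}$$
Indeed, Lemma 5 gives $Z(\frac12)=4H(\frac12)\le\log\frac n{4\pi}+4C_n$. If $n<40$, this is less than $6.4$. If $40\le n\le8X$, it is at most $\frac\lambda2-\log\lambda+\log\frac2\pi+1.536<\frac\lambda2-2$.

For a zero $\rho$ coming from the factor $L(s,\chi^*)$, put $\epsilon_\rho=\bar\chi(a)$.

**Lemma 7.** *For $y\ge2$ not a prime power,*
$$E_\psi(y)=-\frac1n\lim_{U\to\infty}\sum_{|\gamma|\le U}\epsilon_\rho\frac{y^\rho}\rho+r(y),\qquad |r(y)|\le\lambda\log\max(x,y).$$
*The partial sums are $O_q(y\log^2y)$, uniformly for $U\ge2$.*

*Proof.* We have $\psi(y;q,a)=\frac1n\sum_\chi\bar\chi(a)\psi(y,\chi)$ and $|\psi(y,\chi)-\psi(y,\chi^*)|\le\omega(q)\log y$. Since $2^{\omega(q)-1}\le n<\sqrt x/2$, we have $\omega(q)<0.73\lambda$.

Apply the classical explicit formulae [4, Chapters 17 and 19] to each $\psi(y,\chi^*)$. Their truncated forms give the assertion about partial sums. Apart from the main term and the nontrivial zeros, each formula contains only:

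* a term $-\log y$, if $\chi$ is even and nonprincipal;
* a sum over the negative trivial zeros, of absolute value less than $1$;
* a constant $-v_\chi$.

For the principal character, $v_\chi=\log2\pi<2$. Otherwise $v_\chi$ is the constant term of $\frac{L'}L(s,\chi^*)$ at $s=0$. Comparing the partial fraction expansions of $L'/L$ at $0$ and at $2$ gives
$$v_\chi=\frac{L'}L(2,\chi^*)+\frac{1-\chi(-1)}2-\sum_{\rho_\chi}\frac2{\rho_\chi(2-\rho_\chi)},$$
where $\rho_\chi$ runs over the nontrivial zeros of $L(s,\chi^*)$. Since $|\frac{L'}L(2,\chi^*)|\le-\frac{\zeta'}\zeta(2)<1$, in all cases $|v_\chi|\le2+2\sum_{\rho_\chi}|\rho_\chi|^{-2}$.

Averaging over $\chi$ and using (3.1), we obtain
$$|r(y)|\le(0.73\lambda+1)\log y+3+2Z(\tfrac12)\le(0.73\lambda+2)\log\max(x,y).$$
As $\lambda>22.8$, the lemma follows. ∎

By dominated convergence, this formula may be integrated term by term in each of the integrals below.

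**Proposition 8.** *For $T\ge1$ put $P(T)=\big(1+\frac1{2T+1}\big)\log(8T+6)$. Then*
$$\frac{|E_\psi(x)|}{\sqrt x}\le\frac{\sqrt x}{nT}+\frac{P(T)}\pi\log_+\frac{n\sqrt{8T+4}}{8\pi}+\Big(1+\frac1{2T+1}\Big)2C_n+0.007.\tag{3.2}$$

*Proof.* Let $b=T+\frac12$, so that $|T+1-\rho|=|T+\rho|=\sqrt{b^2+\gamma^2}$.

For the upper bound, integrate the nondecreasing function $\psi(y;q,a)$ against the probability measure $(T+1)x^{T+1}y^{-T-2}\,dy$ on $[x,\infty)$. The mean of $\log y$ is $\lambda+\frac1{T+1}$, so Lemma 7 gives
$$\psi(x;q,a)\le\frac xn\cdot\frac{T+1}T+\frac1n\sum_\rho\left|\frac{(T+1)x^\rho}{\rho(T+1-\rho)}\right|+\lambda^2+\lambda.$$

For the lower bound, use the measure $Tx^{-T}y^{T-1}\,dy$ on $[2,x]$, which has mass less than $1$. With $u=(2/x)^T$, this gives
$$\psi(x;q,a)\ge\frac{x-2u}n\cdot\frac T{T+1}-\frac1n\sum_\rho\left|\frac{T(x^\rho-2^\rho u)}{\rho(T+\rho)}\right|-\lambda^2.$$
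Here $Tu\le1$, so $T|x^\rho-2^\rho u|\le(T+1)\sqrt x$ and $2u/n\le1$.

Together the two bounds give
$$|E_\psi(x)|\le\frac x{nT}+(T+1)Z(b)\sqrt x+\lambda^2+\lambda.$$
Now apply Lemma 6, and note that $\lambda^2+\lambda<0.007\sqrt x$ for $x\ge x_*$. ∎

## 4. Proof of Theorem 1

### 4.1 The function $\psi$ when $n\le8X$

We prove the slightly stronger bound
$$|E_\psi(x)|\le(R+1.9)\sqrt x.\tag{4.1}$$
We will need the inequality
$$\lambda+\log^2(2X)\le\log^2(6X)+1.9.\tag{4.2}$$
To check it, write
$$\lambda+\log^2(2X)-\log^2(6X)=\lambda-(\lambda-2\log\lambda+\log12)\log3.$$
The right side decreases for $\lambda\ge22.8$, and at $\lambda=22.8$ it equals $1.89\ldots$.

Suppose first that $n\le X$. Choose $T=2\pi X/n\ge2\pi$. The first term of (3.2) is then $\lambda/2\pi$, and the argument of $\log_+$ exceeds $\sqrt{nX/4\pi}>1$. Put
$$\ell=\log\frac n{8\pi},\qquad m=\log 8T,\qquad\text{so that}\quad \ell+m=\log 2X.$$
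Define $\varepsilon_1,\varepsilon_2>0$ by
$$P(T)=m+\varepsilon_1,\qquad \log\frac{n\sqrt{8T+4}}{8\pi}=\ell+\frac m2+\varepsilon_2.$$
Since $\log(8T+6)\le m+\frac3{4T}$ and $m>\frac32$, we have
$$\varepsilon_1\le\frac{2m+3}{4T}<0.432,\qquad \varepsilon_2\le\frac1{4T}.$$
Multiplying out,
$$(m+\varepsilon_1)\Big(\ell+\frac m2+\varepsilon_2\Big)=\frac{\log^2(2X)-\ell^2}2+\varepsilon_1\ell+\varepsilon_3,$$
where
$$\varepsilon_3=\frac{\varepsilon_1m}2+\varepsilon_2(m+\varepsilon_1)\le\frac{m^2+2.5m+0.5}{4T}<1.021.$$
The majorants of $\varepsilon_1$ and $\varepsilon_3$ decrease with $T$, and the numerical bounds come from $T=2\pi$.

Let $S$ be the sum of the first two terms on the right of (3.2). By (4.2),
$$S\le\frac{\log^2(6X)-\ell^2}{2\pi}+\frac{\varepsilon_1\ell+\varepsilon_3}\pi+0.303.\tag{4.3}$$

**Case 1: $n<40$.** Here $T>600$, so $\varepsilon_1<0.0084$ and $\varepsilon_3<0.039$. Also $\ell<0.465$. Hence $(\varepsilon_1\ell+\varepsilon_3)/\pi<0.014$ and $2C_n/(2T+1)<0.003$. Moreover,
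$$2C_n-\frac{\ell^2}{2\pi}<1.56.$$
For $n=2$ and $n=4$ the left side is $1.553\ldots$ and $1.238\ldots$ respectively. For $n\ge6$ we have $2C_n\le\frac1{12}+\frac23+\frac2e<1.49$.

Since $R=\log^2(6X)/2\pi$ in this case, the right side of (3.2) is at most
$$R+1.56+0.014+0.303+0.003+0.007<R+1.9.$$

**Case 2: $40\le n\le X$.** Put $\tau=\log(40/8\pi)=0.4647\ldots$. Then $\tau>\varepsilon_1$ and $\ell>0$, so
$$-\frac{\ell^2}2+\varepsilon_1\ell\le-\frac{(\ell-\tau)^2}2+\frac{\tau^2}2\le-\frac12\log^2\frac n{40}+0.109.$$
By (4.3), $S\le R+0.663$. The last two terms of (3.2) total at most $1.074\cdot0.768+0.007<0.84$. This proves (4.1). The bound for $S$ did not use that $n$ is an integer.

**Case 3: $X<n\le8X$.** Take $T=2\pi$ in (3.2), and write $n=kX$ with $1<k\le8$. The quantity $S$ differs from its value at $n=X$ by
$$\frac{P(2\pi)}\pi\log k-\frac\lambda{2\pi}\Big(1-\frac1k\Big).$$
This is a convex function of $\log k$ that vanishes at $k=1$. Since $P(2\pi)<4.35$, its value at $k=8$ is less than $2.88-3.17<0$. It is therefore nonpositive for $1\le k\le8$.

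The value of $R$ is the same as at $n=X$, so again $S\le R+0.663$. The last two terms of (3.2) again total less than $0.84$. This proves (4.1).

### 4.2 The functions $\theta$ and $\pi$ when $n\le8X$

We have $0\le E_\psi(y)-E_\theta(y)\le\psi(y)-\theta(y)$. So (4.1) and (1.3) give $|E_\theta(x)|\le(R+3)\sqrt x$.

By partial summation,
$$E_\pi(x)=\frac{E_\theta(x)}\lambda+J,\qquad J=\int_2^x\frac{E_\theta(y)}{y\log^2y}\,dy+\frac2{n\log2}.$$
It suffices to show that $|J|\le X$. For $\Re s=\frac12$, integration by parts gives
$$\left|\int_2^x\frac{y^{s-1}}{\log^2y}\,dy\right|\le\frac D{|s|},\qquad D=\frac{\sqrt x}{\lambda^2}+\frac{\sqrt2}{\log^22}+2\int_{\log2}^\lambda\frac{e^{u/2}}{u^3}\,du.\tag{4.4}$$

The function $g(u)=e^{u/2}u^{-3}$ is convex, with $g(\log2)<4.25$ and $g(2),g(12)<0.34$. Thus $\int_{\log2}^{12}g<9$. For $u\ge12$ we have $g\le4g'$, so $\int_{12}^\lambda g\le4\sqrt x/\lambda^3$. By (1.3),
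$$D\le\frac X\lambda\Big(1+\frac8\lambda\Big)+21\le1.48\,\frac X\lambda.$$

In $J$, write $E_\theta=E_\psi-(E_\psi-E_\theta)$. For the first part use Lemma 7 and (4.4) with $s=\rho$. For the second use (A) and (4.4) with $s=\frac12$. Together with (3.1), this gives
$$|J|\le D\big(Z(\tfrac12)+2.86\big)+\frac{\lambda^2+1}{\log2}\le1.48X\Big(\frac12+\frac{0.86}\lambda\Big)+0.2X\le X.$$

### 4.3 The range $n>8X$

In this range
$$R=\frac{\log240}{2\pi}\,(\lambda-2\log\lambda+\log0.15).$$
The ratio $R/\lambda$ increases with $\lambda$ and exceeds $0.56$ at $\lambda=22.8$. Hence $R\ge0.56\lambda>12$.

If $x/q\ge10X$, then $\log(x/q)\ge\frac\lambda2-\log\frac\lambda{10}\ge0.46\lambda$. So (B) gives
$$\lambda\,\pi(x;q,a)\le\frac{2x}{0.46\cdot8X}<0.55\lambda\sqrt x.$$
If $x/q<10X$, then trivially $\lambda\,\pi(x;q,a)\le\lambda(10X+1)<11\sqrt x$.

In both cases
$$0\le\theta(x;q,a)\le\lambda\,\pi(x;q,a)\le R\sqrt x,\qquad 0\le\psi(x;q,a)\le(R+1.09)\sqrt x.$$
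Since $\operatorname{Li}(x)\le2x/\lambda$, the main terms $x/n$ and $\lambda\operatorname{Li}(x)/n$ both lie between $0$ and $\lambda\sqrt x/4\le R\sqrt x$. All three bounds follow, and Theorem 1 is proved. ∎

## 5. Proofs of the corollaries

If $\varphi(q)<92160=\varphi(510510)$, then $q$ has at most six distinct prime factors. In that case $q/\varphi(q)\le30030/5760<5.22$. Consequently
$$q>10^4\ \Rightarrow\ n>1900,\qquad q>10^5\ \Rightarrow\ n>19000.\tag{5.1}$$

**Proof of Corollary 2.** For $x\ge x_*$ we have
$$\frac{\lambda^2}{8\pi}-R\ge\frac1{2\pi}\log\frac\lambda6\,\Big(\lambda-\log\frac\lambda6\Big)>4.5,$$
so the result follows from Theorem 1. This inequality also shows that Theorem 1 always improves (1.2).

Now let $4000\le x\le x_*$. If $q\le10^5$, use (C) and the inequality $\log^2(4000)/8\pi>2.734$.

If $q>10^5$, each of $\psi(x;q,a)$, $\theta(x;q,a)$ and $\lambda\,\pi(x;q,a)$ lies between $0$ and
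$$\Big(\frac xq+1\Big)\lambda\le\Big(\frac X{10^5}+\frac1{\lambda\sqrt x}\Big)\lambda^2\sqrt x.$$
The bracket on the right is less than $0.003$ for $x\le10^6$, and less than $0.0394$ for $10^6\le x\le x_*$. Both numbers are below $1/8\pi$. By (5.1), the corresponding main terms lie between $0$ and
$$\frac{2x}n\le\frac{2\cdot173}{19000}\,\lambda^2\sqrt x<\frac{\lambda^2\sqrt x}{8\pi}.\qquad∎$$

**Proof of Corollary 3.** When $x\ge x_*$ lies in a range covered by (C), we have $\mathcal E(x)\lambda/x\le2.734/3922<1/1400$.

Otherwise, choose $N\le\min(n,3922)$. Theorem 1 gives
$$\frac{\mathcal E(x)\lambda}x\le\frac{\log^2(6X)-\log_+^2(N/40)+8\pi}{2\pi X}.$$
The right side decreases with $X$, because $\log_+^2(N/40)<8\pi$. By (5.1) we may use the following values.

| moduli | remaining range | $X\ge$ | $N$ | resulting bound |
|---|---|---|---|---|
| $q\le10^4$ | $x\ge10^{12}$ | $36191$ | $2$ | $28.04/36191<1/1280$ |
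| $10^4<q\le10^5$ | $x\ge10^{11}$ | $12485$ | $1900$ | $21.68/12485<1/570$ |
| $q>10^5$ | $x\ge x_*$ | $3922$ | $3922$ | $16.79/3922<1/230$ |

This proves the corollary. ∎

**Proof of Corollary 4.** Here $n=X/\mu\le X$. Put $v=\max(n,40)/40$, so that $2\pi R=\log(6X/v)\log(6Xv)$. Both factors are positive. The first is at most $\log(240\mu)$. The second is at most $\log(0.15X^2)\le\lambda-8$. Since $8\log240>8\pi$, it follows that
$$R+4\le\frac\lambda{2\pi}\log(240\mu).$$
Now apply Theorem 1 and use $\lambda\sqrt x=x/(\mu n)$. ∎

## 6. A statement that does not use GRH

The following result is weaker than Corollary 3, but it uses none of the work from 2026.

**Proposition 9.** *If $q\ge10^8$ and $x\ge8\cdot10^9$, then $|E_\psi(x)|$ and $|E_\theta(x)|$ are less than $x/(160\log x)$.*

*Proof.* By [15, Theorem 15], $q/n<1.782\log\log q+2.51/\log\log q$. For $q\ge10^8$ this is less than $q^{0.1}$, so $n\ge q^{0.9}$. We distinguish three ranges of $x$.

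First let $x\le q^2$. Then $\theta(x;q,a)\le\psi(x;q,a)\le(\sqrt x+1)\lambda$ and $x/n\le x^{0.55}$. Both bounds are less than $x/(160\lambda)$ for $x\ge x_*$.

Next let $x>q^2$ and $\lambda\le39\log^2q$. By (B) and (1.3), the two counting functions and the main term all lie between $0$ and $4x/n+1.09\sqrt x$. This is at most
$$\Big(\frac{156\log^2q}{q^{0.9}}+\frac{1.09}{3922}\Big)\frac x\lambda<0.004\,\frac x\lambda.$$

Finally let $\lambda>39\log^2q$. Put $R_1=9.645908801$ and $u=\sqrt{\lambda/R_1}$, so that $u>36$. Lemma 6.12 of [2] applies whenever $q\ge10^5$ and $\lambda\ge4R_1\log^2q$. It bounds both errors by
$$\frac{1.012}n\,x^{1-40/(\sqrt q\log^2q)}+1.4579\,xue^{-u}+1.001\sqrt x.$$
Since $\lambda e^{-t\lambda}\le1/(et)$ for $t>0$, this is at most
$$\Big(\frac{1.012\log^2q}{40e\,q^{0.4}}+15u^3e^{-u}+\frac{1.001}{3922}\Big)\frac x\lambda<0.003\,\frac x\lambda.\qquad∎$$
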